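\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}

\title[A residue proof of Onodera's relation]{A residue proof of
Onodera's functional relation for Tornheim's double zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Onodera's relation between Tornheim's double
zeta functions of three complex variables. The residue theorem is
applied on a plane with two slits: the poles produce the three double
series, and the slits produce the two Mellin--Barnes integrals.
No partial fraction decomposition is needed. As applications, we
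recover Nakamura's formula and expand Onodera's integral in confluent
hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction}
The series
\[
\zeta(s,t;u)=\sum_{m,n=1}^\infty\frac1{m^sn^t(m+n)^u},
\]
which converges absolutely when $\Rep(s+u)>1$, $\Rep(t+u)>1$ and
$\Rep(s+t+u)>2$, is called Tornheim's double zeta function.
Tornheim \cite{Tornheim} studied its values at integers, and
Matsumoto \cite[Theorem 1]{Matsumoto02} proved that it extends to a
meromorphic function on $\Cb^3$. We are concerned with the combination
\[
Z(s,t;u)=\zeta(s,t;u)+\cos(\pi t)\zeta(t,u;s)+\cos(\pi s)\zeta(u,s;t).
\]
For integers $s\ge0$, $t\ge2$ and complex $u$,
Tsumura \cite[Theorem 4.5]{Tsumura} reduced it to the Riemann zeta
function. Nakamura \cite[Theorem 1.2]{Nakamura06} then found the
shorter expression
\begin{equation}\label{eq:Nakamura}
Z(a,b;u)=N(a,b;u)+N(b,a;u)\qquad(a,b\in\Zb_{\ge1}),
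\end{equation}
where
\[
N(a,t;u)=2\sum_{0\le k\le a/2}\binom{a+t-2k-1}{a-2k}
\zeta(2k)\zeta(a+t+u-2k),
\]
and Li \cite{Li} reproved it by a recursion coming from partial
fractions. Onodera \cite{Onodera} removed the restriction to integers.
The purpose of this paper is to give a simpler proof of his result,
which reads as follows.

\begin{Thm}[Onodera]
For $s,-t,1-t-u\notin\Zb_{\ge0}$, put
\begin{equation}\label{eq:A}
A(s,t;u)=\frac{\sin(\pi s)}{2\pi i}\int_L
\cot\left(\frac{\pi(s-\eta)}2\right)
\frac{\Gamma(t+\eta)\Gamma(-\eta)}{\Gamma(t)}
\zeta(s-\eta)\zeta(t+u+\eta)\,d\eta,
\end{equation}
where $L$ is an indented line from $-i\infty$ to $i\infty$ having the
points $s-2l$, $-t-l$ $(l\in\Zb_{\ge0})$ and $1-t-u$ on its left and
the points $0,1,2,\dotsc$ on its right. Then
\[
Z(s,t;u)=A(s,t;u)+A(t,s;u)
\]
as meromorphic functions on $\Cb^3$.
\end{Thm}

\begin{Rem}\label{rem:continuation}
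The continuation of $A$ is obtained by the usual shift of contour,
as in \cite[Remark 1.1]{Onodera}. We include the argument.
Let $G(\eta)$ be the integrand in \eqref{eq:A}. Since
$\cot(\pi w/2)\zeta(w)$ has poles only at $w=0,2,4,\dotsc$, the poles
of $G$ are among the points listed above. By Stirling's formula and the
polynomial growth of $\zeta$, the function $G$ decays exponentially in
vertical strips, locally uniformly in $(s,t,u)$. Hence, if
$K\in\Zb_{\ge0}$ and the real parts of $s$, $-t$ and $1-t-u$ are less
than $K+1/2$, then
\begin{align*}
A(s,t;u)&=2\sum_{k=0}^K\binom{t+k-1}{k}
\cos^2\left(\frac{\pi(s-k)}2\right)\zeta(s-k)\zeta(t+u+k)\\
&\quad+\frac{\sin(\pi s)}{2\pi i}\int_{(K+1/2)}G(\eta)\,d\eta,
\end{align*}
where $(c)$ denotes the upward line $\Rep(\eta)=c$. The last integral
is holomorphic throughout this domain, $\cos^2(\pi w/2)\zeta(w)$ is
entire, and $K$ is arbitrary. Thus $A$ is meromorphic on $\Cb^3$, and
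holomorphic where $t+u\notin\Zb_{\le1}$.
\end{Rem}

The only earlier proof of the Theorem known to us is that of
\cite[\S\S2--3]{Onodera}. It extends Li's method by means of two
partial fraction decompositions with complex exponents. These lead to
integrals of Euler's double zeta function, which are simplified by
several shifts of contour, the harmonic product formula and Barnes'
lemma, until the extra terms cancel. The variant sketched in
\cite[Remark 3.1]{Onodera} also rests on such a decomposition.
None of these steps occurs below. We sum the function
$z^{-s}(n-z)^{-t}$ over the integers by residues. The three intervals
into which $0$ and $n$ divide the real line give the three terms of
$Z$, and the two branch cuts give $A(s,t;u)$ and $A(t,s;u)$, with
nothing left to cancel.

The tools are classical. Our loop integral is modelled on Riemann's
contour proof of the functional equation \cite[\S2.4]{Titchmarsh} and
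on the Abel--Plana formula \cite{Lindelof}. For integer exponents,
Flajolet and Salvy \cite{FS} evaluated Euler sums by residues, and
Nakamura \cite{Nakamura06} combined Tornheim series into a sum over
integers of both signs. Such sums with complex exponents appear in
\cite{Nakamura21}, where they are treated through Hurwitz zeta
functions. The Mellin--Barnes formula was applied to $\zeta(s,t;u)$ in
\cite{Matsumoto02}, and it is combined with the functional equation
of $\zeta(s)$ in, for example, \cite[Appendix]{Onodera} and
\cite{Toma}.

In \S2 we write $A$ as a series of loop integrals. The Theorem is
proved in \S3, and \S4 contains two short applications.

\section{Loop integral representation}
Powers are principal unless otherwise indicated. We use two standard
integrals. The first is the Mellin--Barnes formula
\cite[\S14.51, Corollary]{WW}:
\begin{equation}\label{eq:MB}
(1+\lambda)^{-t}=\frac1{2\pi i}\int_{(c)}
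\frac{\Gamma(t+\eta)\Gamma(-\eta)}{\Gamma(t)}\lambda^\eta\,d\eta
\end{equation}
for $\lambda\ne0$, $|\arg\lambda|<\pi$ and $-\Rep(t)<c<0$.
The second is a form of Riemann's functional equation
\cite[\S2.4]{Titchmarsh} (see also Remark \ref{rem:Riemann}):
for $\Rep(w)<0$,
\begin{equation}\label{eq:Riemann}
\int_0^\infty\frac{y^{-w}}{e^{2\pi y}-1}\,dy
=(2\pi)^{w-1}\Gamma(1-w)\zeta(1-w)
=\frac{\zeta(w)}{2\sin(\pi w/2)}.
\end{equation}

Let $R_\pm$ be the ray $\{\pm iy:y\ge0\}$. Let $C_\pm$ be the loop
formed by the points at distance $1/4$ from $R_\pm$, running
counterclockwise around the origin. We write $[z]_\pm^{-s}$ for the
branch of $z^{-s}$ on $\Cb\setminus R_\pm$ which is principal for
$\Rep(z)>0$. Thus $[-x]_\pm^{-s}=e^{\pm\pi is}x^{-s}$ for $x>0$.
For $n\in\Zb_{\ge1}$, set
\[
H_\pm(s,t;n)=\int_{C_\pm}[z]_\pm^{-s}(n-z)^{-t}\kappa_\pm(z)\,dz,
\qquad
\kappa_\pm(z)=\frac{\pm1}{e^{\mp2\pi iz}-1}.
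\]

\begin{Lem}\label{lem:loop}
If $s,t,u\in\Cb$ and $\Rep(t+u)>1$, then
\begin{equation}\label{eq:loop}
A(s,t;u)=\sum_{n=1}^\infty\frac{H_+(s,t;n)+H_-(s,t;n)}{2n^u}.
\end{equation}
\end{Lem}

\begin{proof}
On $C_\pm$ we have $\kappa_\pm(z)\ll e^{-2\pi|z|}$ and
$3/4\le\Rep(1-z/n)\le|1-z/n|\le1+|z|$. Hence $H_\pm(s,t;n)$ is entire
in $(s,t)$ and is $O(n^{-\Rep(t)})$, locally uniformly in $(s,t)$.
Both sides of \eqref{eq:loop} are therefore holomorphic on the
half-space $\Rep(t+u)>1$, and it suffices to treat the case
\[
\Rep(s)<-1/2,\qquad\Rep(t)>1/2,\qquad\Rep(u)>1,
\]
in which we may take $L=(-1/2)$.

We collapse $C_\pm$ onto the two sides of $R_\pm$. This is allowed
whenever $\Rep(s)<0$, since the integrand is $O(|z|^{-\Rep(s)-1})$
near the origin. At $z=\pm iy$ we have
$\kappa_\pm(z)\,dz=i\,dy/(e^{2\pi y}-1)$, and $\arg z$ equals
$\mp\pi/2-\pi$ on the incoming side and $\mp\pi/2+\pi$ on the outgoing
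side. Since $i(e^{-\pi is}-e^{\pi is})=2\sin(\pi s)$, we get
\begin{equation}\label{eq:collapse}
H_\pm(s,t;n)=2\sin(\pi s)\int_0^\infty
\frac{(\mp iy)^{-s}(n\mp iy)^{-t}}{e^{2\pi y}-1}\,dy.
\end{equation}
Insert \eqref{eq:MB} with $\lambda=\mp iy/n$ and $c=-1/2$, and note
that
\[
(-iy)^{\eta-s}+(iy)^{\eta-s}
=2\cos\left(\frac{\pi(s-\eta)}2\right)y^{\eta-s}.
\]
The right side of \eqref{eq:loop} becomes
\[
\frac{\sin(\pi s)}{2\pi i}\int_L
2\cos\left(\frac{\pi(s-\eta)}2\right)
\frac{\Gamma(t+\eta)\Gamma(-\eta)}{\Gamma(t)}
\left(\int_0^\infty\frac{y^{\eta-s}\,dy}{e^{2\pi y}-1}\right)
\sum_{n=1}^\infty\frac1{n^{t+u+\eta}}\,d\eta.
\]
Here Fubini's theorem applies, because on $L$ we have
$\Rep(\eta-s)>0$ and $\Rep(t+u+\eta)>1$, and the product of the cosine
and the gamma factors is $O(|\eta|^{\Rep(t)-1}e^{-\pi|\eta|/2})$.
By \eqref{eq:Riemann} with $w=s-\eta$, this expression is
\eqref{eq:A}.
\end{proof}

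\section{Proof of Theorem}
By analytic continuation, we may assume that
$\Rep(s),\Rep(t),\Rep(u)>1$. Fix $n\in\Zb_{\ge1}$ and a choice of
sign. The function
\[
f(z)=[z]_\pm^{-s}\,[n-z]_\mp^{-t}
\]
is holomorphic off the two parallel slits $R_\pm$ and $n+R_\pm$, and
is $O(|z|^{-\Rep(s+t)})$ at infinity. The poles of $\kappa_\pm$ are
the integers, each simple with residue $-1/(2\pi i)$, and $\kappa_\pm$
is uniformly bounded on the circles $|z|=M+1/2$ $(M=1,2,\dotsc)$.
Apply the residue theorem to $f\kappa_\pm$ on the part of the disc
$|z|<M+1/2$ lying outside the loops $C_\pm$ and $n+C_\pm$. The
boundary of this region runs along both loops backwards, and the
contribution of its large arcs tends to $0$ as $M\to\infty$. Hence
\[
\sum_{m\in\Zb\setminus\{0,n\}}f(m)
=\int_{C_\pm}f(z)\kappa_\pm(z)\,dz
+\int_{n+C_\pm}f(z)\kappa_\pm(z)\,dz.
\]
The first integral is $H_\pm(s,t;n)$. The second is $H_\mp(t,s;n)$,
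because the half-turn $z\mapsto n-z$ carries $C_\mp$ onto $n+C_\pm$
with its orientation, and $\kappa_\pm(n-z)=-\kappa_\mp(z)$.
Splitting the sum at $0$ and $n$, we obtain
\begin{multline}\label{eq:residue}
\sum_{m=1}^{n-1}\frac1{m^s(n-m)^t}
+\sum_{m=1}^\infty\frac{e^{\mp\pi it}}{m^t(m+n)^s}
+\sum_{m=1}^\infty\frac{e^{\pm\pi is}}{m^s(m+n)^t}\\
=H_\pm(s,t;n)+H_\mp(t,s;n).
\end{multline}
Now average over the two signs, multiply by $n^{-u}$ and sum over $n$.
The left side gives $Z(s,t;u)$ by definition, and the right side gives
$A(s,t;u)+A(t,s;u)$ by Lemma \ref{lem:loop}. \qed

\begin{Rem}\label{rem:Riemann}
Formula \eqref{eq:MB} is also used in \cite[\S\S2--3]{Onodera}, while
\eqref{eq:Riemann} is not. The latter costs nothing extra, as it is the
case $t=0$ of the same calculation. Indeed, \eqref{eq:collapse} and
\eqref{eq:residue} were derived without it, and \eqref{eq:residue}
needs only $\Rep(s+t)>1$. Take $t=0$ and $n=1$. Since $H_-(0,s;1)=-1$,
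we find $H_+(s,0;1)=(1+e^{\pi is})\zeta(s)$, first for $\Rep(s)>1$ and
then for all $s$. Comparison with \eqref{eq:collapse} shows that the
integral in \eqref{eq:Riemann} equals $\zeta(w)/(2\sin(\pi w/2))$.
This is Riemann's argument, and the proof above is what it becomes
with two branch points instead of one.
\end{Rem}

\section{Application}
Lemma \ref{lem:loop} also gives direct access to $A$ itself. We first
recover \cite[Lemma 4.1(1)]{Onodera}, which together with the Theorem
yields \eqref{eq:Nakamura}.

\begin{Prop}
For every integer $a$, we have $A(a,t;u)=N(a,t;u)$ as meromorphic
functions of $(t,u)$.
\end{Prop}

\begin{proof}
For $s=a$ the integrands defining $H_\pm$ have no branch point at the
origin, so both loops can be replaced by the circle $|z|=1/4$. Since
\[
\pi i\,(\kappa_+(z)+\kappa_-(z))=-\pi\cot(\pi z)
=2\sum_{k=0}^\infty\zeta(2k)z^{2k-1},
\]
the $n$-th term of \eqref{eq:loop} is
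\[
-\frac1{n^u}\Res_{z=0}\frac{\pi\cot(\pi z)}{z^a(n-z)^t}
=2\sum_{0\le k\le a/2}\binom{a+t-2k-1}{a-2k}
\frac{\zeta(2k)}{n^{a+t+u-2k}}.
\]
Sum over $n$ for $\Rep(t+u)>1$, and continue analytically.
\end{proof}

Next, put $\sigma_\nu(k)=\sum_{d\mid k}d^\nu$, and let
\[
\Psi(\alpha,\gamma;z)=\frac1{\Gamma(\alpha)}
\int_0^{\infty e^{i\phi}}e^{-zx}x^{\alpha-1}(1+x)^{\gamma-\alpha-1}\,dx
\]
be the confluent hypergeometric function of the second kind, where
$\Rep(\alpha)>0$, $|\phi|<\pi$ and $|\phi+\arg z|<\pi/2$.

\begin{Prop}\label{prop:Psi}
If $\Rep(s)<0$ and $\Rep(t+u)>1$, then
\begin{multline*}
A(s,t;u)=\frac{\pi i}{\Gamma(s)}\sum_{k=1}^\infty\sigma_{1-s-t-u}(k)\\
\times\bigl\{\Psi(1-s,2-s-t;2\pi ik)-\Psi(1-s,2-s-t;-2\pi ik)\bigr\}.
\end{multline*}
\end{Prop}

\begin{Rem}
The case $u=0$ is deduced in \cite[Appendix]{Onodera} from Matsumoto's
functional equation for Euler's double zeta function
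\cite{Matsumoto04}. For expansions of the same type for
$\zeta(s,t;u)$, see Okamoto and Onozuka \cite{OO} and Toma \cite{Toma}.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{prop:Psi}]
In \eqref{eq:collapse}, expand
$1/(e^{2\pi y}-1)=\sum_{l\ge1}e^{-2\pi ly}$ and substitute $y=\pm inx$.
As $\sin(\pi s)\Gamma(1-s)=\pi/\Gamma(s)$, this gives
\[
H_\pm(s,t;n)=\pm\frac{2\pi i}{\Gamma(s)}\,n^{1-s-t}
\sum_{l=1}^\infty\Psi(1-s,2-s-t;\pm2\pi iln).
\]
Insert this in \eqref{eq:loop} and collect the terms with $ln=k$.
The bound $(n\mp iy)^{-t}\ll n^{-\Rep(t)}(1+y)^{|t|}$ shows that the
integral and the two sums converge absolutely together, which
justifies these steps.
\end{proof}

\end{document}
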